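\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\del}{\partial}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\xra}{\xrightarrow}

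\begin{document}

\title[Ext algebras and normalizing sequences]{Ext algebras of quotients of regular algebras by normalizing sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kirkman, Kuzmanovich and Zhang asked whether the quotient of a noetherian Artin--Schelter regular algebra by a normalizing regular sequence has a noetherian Ext algebra. We show that the answer is no: a skew polynomial ring in three variables has such a quotient, by two elements, whose Ext algebra is not finitely generated. We prove that the answer is yes, over any regular algebra, whenever the sequence minimally generates its two-sided ideal. This extends a theorem of Ferraro and Moore on skew polynomial rings. For Koszul algebras in characteristic zero, in the absence of certain roots of unity, minimal generation is also necessary. For sequences of length two, the answer is always yes precisely when the base field is algebraic over a finite field.
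\end{abstract}

\maketitle

\section*{Introduction}

Much of the homological algebra of a commutative complete intersection rests on the fact that its Ext algebra is finite over a polynomial ring of operators of degree two, as one sees from the work of Shamash \cite{Sha}, Gulliksen \cite{Gul} and Eisenbud \cite{Eis}. Kirkman, Kuzmanovich and Zhang \cite{KKZ} call a graded algebra $R$ a \emph{classical complete intersection} if $R=Q/(f_1,\dots,f_c)$, where $Q$ is a noetherian Artin--Schelter regular algebra and each $f_j$ is regular and normal modulo its predecessors. Working in characteristic zero, they proved that $\Ext_R(\kk,\kk)$ has polynomial growth, and that it is noetherian if $c\leq1$. They asked whether it is always noetherian \cite[Question 6.5]{KKZ}.

Ferraro and Moore \cite{FM}, extending work of Bergh and Oppermann \cite{BO}, gave a positive answer when $Q$ is a skew polynomial ring and every $f_j$ is normal in $Q$ itself. With Pollitz \cite{FMP} they went on to treat color modules over the same rings. Related finiteness theorems for quotients by powers of PBW generators are due to Mastnak, Pevtsova, Schauenburg and Witherspoon \cite{MPSW} and to Shroff \cite{Shr}. As far as we know, the question has remained open for every $c\geq2$.

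In this paper we answer it in the negative. Let $Q$ be the skew polynomial ring in which $x_1x_2=qx_2x_1$ and $x_3$ is central. Then
\[
R=Q/(x_1x_2^2,\;x_2^2+x_3^2)
\]
is a classical complete intersection, and $\Ext_R(\kk,\kk)$ is not finitely generated unless $q$ is a root of unity (Example \ref{ex:main}). What goes wrong is something that cannot happen for a commutative regular sequence: the first relation is a consequence of the second, being a scalar multiple of its commutator with $x_1$. We call the sequence $f_1,\dots,f_c$ \emph{irredundant} if it is a minimal generating set of its two-sided ideal.

Our main positive result is that redundancy is the only obstruction. If the sequence is irredundant, then $\Ext_R(\kk,\kk)$ is noetherian, and for every finitely generated graded $R$-module $M$ the module $\Ext_R(M,\kk)$ is finitely generated over it and has a rational Hilbert series (Theorem \ref{thm:irred}). This holds over every field, for every $c$, and for every regular algebra $Q$. It applies whenever each $f_j$ is normal in $Q$, so it removes the restriction to skew polynomial rings from the noetherianity theorem of \cite{FM}. It also applies whenever $\deg f_1\leq\dots\leq\deg f_c$.

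The hypothesis is sharp. Suppose that $Q$ is Koszul, that $\kk$ has characteristic zero, and that the $f_j$ have degree at least two. If no quotient of two of the normalizing automorphisms has a nontrivial root of unity as an eigenvalue on $Q_1$, then $\Ext_R(\kk,\kk)$ is noetherian \emph{if and only if} the sequence is irredundant (Corollary \ref{cor:iff}).

For $c=2$ we can say more. When $Q$ is Koszul we give a necessary and sufficient condition with no assumption on eigenvalues or on $\kk$ (Theorem \ref{thm:codim2}). We also prove that every classical complete intersection with $c=2$ has a noetherian Ext algebra if and only if $\kk$ is algebraic over a finite field (Corollary \ref{cor:fields}). We do not know whether the answer remains positive over such fields for redundant sequences with $c\geq3$. Over every other field it is negative for every $c\geq2$.

Section \ref{sec:background} fixes notation. In Section \ref{sec:operator} we give a differential graded (DG) algebra model for the Ext algebra of the quotient by one normal element. It refines an exact sequence studied by Cassidy and Shelton \cite{CS} and used in \cite{KKZ}. The normalizing automorphism at one step need not respect the other steps, and Section \ref{sec:numerical} proves a Hilbert basis theorem that tolerates this. Irredundant sequences are treated in Section \ref{sec:irred} and redundant ones in Section \ref{sec:red}. Section \ref{sec:codim2} contains the results for $c=2$ and the counterexample.

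\section{Background}\label{sec:background}

Throughout, $\kk$ is a field. The letters $A,B,Q,R$ denote connected graded $\kk$-algebras with finite dimensional components, not necessarily generated in degree one, and $A_+$ is the augmentation ideal of $A$. Modules are graded, and are left modules unless we say otherwise. Duals, $\Hom$ and $\Ext$ are taken in the graded sense. We write $H_X$ for the Hilbert series of $X$, and we compare power series coefficientwise.

\begin{notation}
The cobar construction $C(A)$ is the tensor algebra on the graded dual of $A_+$. Thus $C^n(A)$ is the dual of $A_+^{\otimes n}$, and the differential is
\[
(\dd\varphi)(a_1,\dots,a_{n+1})=\sum_{l=1}^n(-1)^l\varphi(a_1,\dots,a_la_{l+1},\dots,a_{n+1}).
\]
Its cohomology is $E(A)=\Ext_A(\kk,\kk)$, and the product agrees with the Yoneda product up to the usual signs. We write $E^{n,w}(A)$ for the component of cohomological degree $n$ and internal degree $w$, where a functional supported in degree $w$ has internal degree $w$. Unless two gradings are mentioned, $E(A)$ is graded by $n$. Its Hilbert series is the Poincar\'e series $P_A(t)$. Noetherian means left and right noetherian.

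Let $I\subseteq A_+$ be an ideal and let $\lambda\in C^1(A)$ vanish on $A_+I+IA_+$. Then $(a,b)\mapsto\lambda(ab)$ defines a $2$-cocycle of $A/I$, whose class we denote by $[\lambda]\in E^2(A/I)$.
\end{notation}

\begin{definition}
Let $f_1,\dots,f_c\in Q_+$ be homogeneous. Let $I_j$ be the two-sided ideal generated by $f_1,\dots,f_j$, and set $R_j=Q/I_j$, so that $R_0=Q$. The sequence is a \emph{normalizing regular sequence} if, for each $j$, the image of $f_j$ in $R_{j-1}$ is a normal nonzerodivisor. Its \emph{normalizing automorphisms} are the graded automorphisms $\sigma_j$ of $R_{j-1}$ defined by
\[
bf_j=f_j\sigma_j(b)\qquad\text{for all }b\in R_{j-1}.
\]
The sequence is \emph{irredundant} if the images of $f_1,\dots,f_c$ in $I_c/(Q_+I_c+I_cQ_+)$ are linearly independent, and \emph{redundant} otherwise.
\end{definition}

For the rest of the paper $f_1,\dots,f_c$ is a normalizing regular sequence in $Q$, and we set $d_j=\deg f_j$, $I=I_c$ and $R=R_c$. \emph{We always assume that $E(Q)$ is finite dimensional.} This holds when $Q$ is a noetherian Artin--Schelter regular algebra, so our setting includes every classical complete intersection.

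\begin{proposition}\label{prop:irred}
The sequence is irredundant in each of the following cases:
\begin{enumerate}
\item $d_1\leq\dots\leq d_c$;
\item every $f_j$ is normal in $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that a nontrivial homogeneous linear combination of the $f_l$ lies in $Q_+I+IQ_+$, and let $j$ be the largest index occurring in it. In degree $d_j$, the space $Q_+I+IQ_+$ lies in the ideal generated by the $f_l$ with $d_l<d_j$. In case (1) this gives $f_j\in I_{j-1}$, contradicting regularity.

In case (2) it shows that $I$ is generated by the $f_l$ with $l\neq j$. For a normal element $g$ of degree $e>0$ in an algebra $A$ one has $H_A\leq H_{A/(g)}+t^eH_A$, and hence $H_A\leq H_{A/(g)}/(1-t^e)$. Regularity gives $H_R=H_Q\prod_l(1-t^{d_l})$. Therefore
\[
H_Q\leq H_R\prod_{l\neq j}(1-t^{d_l})^{-1}=(1-t^{d_j})H_Q,
\]
which is false in degree $d_j$.
\end{proof}

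\section{Adjoining a cohomology operator}\label{sec:operator}

In this section $f\in B$ is a normal nonzerodivisor of degree $d>0$, with $bf=f\sigma(b)$, and $A=B/(f)$. Note that $\sigma(f)=f$. The following construction is dual to a twisted form of the resolution of Shamash \cite{Sha}.

\begin{construction}\label{con:model}
Let $s$ be the automorphism of the DG algebra $C(B)$ given by $s(\varphi)=\varphi\circ\sigma^{\otimes n}$ on $C^n(B)$. Form the Ore extension
\[
\cE=\bigoplus_{r\geq0}C(B)\chi^r,\qquad \chi\varphi=s(\varphi)\chi,
\]
where $\chi$ has bidegree $(2,d)$. Let $D$ be the graded derivation of $\cE$ with $D(\chi)=0$ and $D(\varphi)=\dd\varphi+\varphi(f)\chi$ for $\varphi\in C^1(B)$. It is well defined because $s$ commutes with $\dd$ and $\sigma(f)=f$. For $\varphi\in C^{n+1}(B)$ one has $D(\varphi\chi^r)=\dd(\varphi)\chi^r+h(\varphi)\chi^{r+1}$, where
\[
h(\varphi)(b_1,\dots,b_n)=\sum_{l=0}^n(-1)^l\varphi(b_1,\dots,b_l,f,\sigma(b_{l+1}),\dots,\sigma(b_n)).
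\]
For $\varphi\in C^1(B)$ we get $D^2(\varphi)=h(\dd\varphi)\chi$, and $h(\dd\varphi)(b)=\varphi(bf)-\varphi(f\sigma(b))=0$. Since $D^2$ is a derivation, $D^2=0$.

Thus $\cE$ is a DG algebra with $\cE/\cE\chi=C(B)$. Setting $s(\chi)=\chi$ extends $s$ to an automorphism of it. The map $h$ kills $C(A)\subseteq C(B)$, so $C(A)$ is a DG subalgebra of $\cE$.
\end{construction}

\begin{proposition}\label{prop:model}
The inclusion $C(A)\to\cE$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $F$ be obtained by applying $A\otimes_B-$ to the bar resolution of $\kk$ over $B$. Then $F_n=A\otimes B_+^{\otimes n}$, with differential $\del=\del'+\del''$, where
\begin{align*}
\del'(a[b_1|\cdots|b_n])&=ab_1[b_2|\cdots|b_n],\\
\del''(a[b_1|\cdots|b_n])&=\sum_{l=1}^{n-1}(-1)^la[b_1|\cdots|b_lb_{l+1}|\cdots|b_n].
\end{align*}
Since $f$ is regular, $\HH(F)=\Tor^B(A,\kk)$ has a basis consisting of the classes of $1[\,]\in F_0$ and $1[f]\in F_1$. Define an $A$-linear map $h'\colon F_n\to F_{n+1}$ by
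\[
h'(a[b_1|\cdots|b_n])=\sum_{l=0}^n(-1)^la[b_1|\cdots|b_l|f|\sigma(b_{l+1})|\cdots|\sigma(b_n)].
\]
The identities $\del''h'+h'\del''=0$ and $h'h'=0$ are dual to $D^2=0$. One also has $\del'h'+h'\del'=0$, because $f=0$ in $A$.

Let $P=\bigoplus_{r\geq0}Fe_r$, where $e_r$ has homological degree $2r$ and internal degree $rd$. Give $P$ the differential $ue_r\mapsto\del(u)e_r+h'(u)e_{r-1}$, with $e_{-1}=0$. In the spectral sequence of the filtration by $r$, the first differential maps $\HH_0(F)e_r$ isomorphically onto $\HH_1(F)e_{r-1}$ for $r\geq1$. Hence $P$ is a free resolution of $\kk$ over $A$.

Map $P$ to the bar resolution of $\kk$ over $A$ by the natural projection on $Fe_0$ and by zero on the other summands. This is a chain map lifting the identity of $\kk$, so it is a homotopy equivalence. Applying $\Hom_A(-,\kk)$ to it yields the inclusion $C(A)\to\cE$.
\end{proof}

We identify $E(A)$ with $\HH(\cE)$. We continue to write $\chi$ for the class of $\chi$, and $s$ for the automorphisms of $E(A)$ and $E(B)$ induced by $\sigma$. The exact sequence below is that of \cite[Section 6]{CS}.

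\begin{theorem}\label{thm:step}
With the notation above, the following hold.
\begin{enumerate}
\item One has $s(\chi)=\chi$, and $\chi e=s(e)\chi$ for all $e\in E(A)$.
\item If $\lambda\in C^1(B)$ has internal degree $d$ and $\lambda(f)=1$, then $\chi=[\lambda]$.
\item There is an exact sequence
\[
\cdots\to E^{n-2}(A)\xra{\cdot\chi}E^n(A)\xra{\res}E^n(B)\xra{\gamma}E^{n-1}(A)\xra{\cdot\chi}\cdots
\]
in which $\gamma$ lowers internal degree by $d$.
\item The map $\delta=\res\circ\gamma$ is induced by $h$. It commutes with $s$, vanishes on the image of $\res$, and satisfies
\[
\delta(ee')=\delta(e)s(e')+(-1)^ne\,\delta(e')\qquad\text{for }e\in E^n(B),\ e'\in E(B).
\]
\item As a right $E(A)$-module, $E(B)$ is an extension of a submodule of $E(A)$ by a quotient of $E(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The identities in (1) already hold in $\cE$, and (2) follows from $D(\lambda)=\dd\lambda+\chi$. Statements (3) and (5) come from the exact sequence $0\to\cE\chi\to\cE\to C(B)\to0$, since $\cE\chi=\chi\cE$ is free of rank one on either side. For a cocycle $\varphi\in C(B)$ we have $D(\varphi)=h(\varphi)\chi$, so $\gamma$ sends the class of $\varphi$ to the class of $h(\varphi)$. The Leibniz rule for $D$ now gives (4).
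\end{proof}

\begin{notation}
Applying Theorem \ref{thm:step} to $R_{j-1}\to R_j$ produces a class $\chi_j\in E^{2,d_j}(R_j)$ and automorphisms $s_j$ of $E(R_j)$ and $E(R_{j-1})$. By (3), the bigraded Hilbert series satisfy
\begin{equation}\label{eq:bound}
H_{E(R_j)}(t,u)\leq H_{E(Q)}(t,u)\prod_{l\leq j}(1-t^2u^{d_l})^{-1}.
\end{equation}
In particular, each $E^n(R_j)$ is finite dimensional. We regard $E(R_j)$ as an $E(R)$-bimodule by restriction.
\end{notation}

\section{Numerically noetherian modules}\label{sec:numerical}

A connected graded ring is noetherian if its quotient by a homogeneous normal element of positive degree is \cite[Lemma 8.2]{ATV}. We cannot simply iterate this fact, because we do not know that $s_j$ preserves the image of $E(R)$ in $E(R_j)$. It does preserve Hilbert series, so we work with those instead. The use of well-quasi-orders is modeled on arguments for monomial ideals by Maclagan \cite{Mac} and Aschenbrenner and Pong \cite{AP}.

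Call a partially ordered set \emph{good} if for every infinite sequence $p_1,p_2,\dots$ in it there are $i<j$ with $p_j\leq p_i$. In other words, the opposite order is a well-quasi-order. In a good set, every infinite sequence has an infinite nonincreasing subsequence and every nondecreasing sequence is eventually constant. Finite products of good sets are good.

We also need Higman's lemma \cite{Hig}. It says that, for any infinite list of finite words $w^{(1)},w^{(2)},\dots$ in a good set, there are $i<j$ and a strictly increasing map $\phi$ from the positions of $w^{(i)}$ to those of $w^{(j)}$ such that $w^{(j)}_{\phi(n)}\leq w^{(i)}_n$ for all $n$.

\begin{lemma}\label{lem:higman}
The nondecreasing sequences $(p_n)_{n\geq0}$ in a good set form a good set under the termwise order.
\end{lemma}

\begin{proof}
Let $p^{(1)},p^{(2)},\dots$ be such sequences. Choose $n_i$ so that $p^{(i)}_n$ equals its eventual value $p^{(i)}_\infty$ for $n\geq n_i$. Passing to a subsequence, we may assume that $p^{(1)}_\infty\geq p^{(2)}_\infty\geq\cdots$. Apply Higman's lemma to the words $(p^{(i)}_0,\dots,p^{(i)}_{n_i})$ to obtain $i<j$ and $\phi$. For $n\leq n_i$ we have $\phi(n)\geq n$, so $p^{(j)}_n\leq p^{(j)}_{\phi(n)}\leq p^{(i)}_n$. For $n>n_i$ we have $p^{(j)}_n\leq p^{(j)}_\infty\leq p^{(i)}_\infty=p^{(i)}_n$.
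\end{proof}

\begin{definition}
Let $\Gamma$ be a nonnegatively graded $\kk$-algebra, and let $X$ be a nonnegatively graded $\Gamma$-module with finite dimensional components. We call $X$ \emph{numerically noetherian} if the Hilbert series of its graded submodules form a good set. It has \emph{denominator} $g(t)$ if $g(t)H_M(t)$ is a polynomial for every graded submodule $M$.
\end{definition}

Both properties pass to submodules. A numerically noetherian module satisfies the ascending chain condition on graded submodules, and is therefore noetherian.

\begin{proposition}\label{prop:basis}
Let $\Gamma$ and $X$ be as above, and let $\theta\colon X\to X$ be a $\Gamma$-linear map of degree $e>0$. Suppose there are $\zeta\in\Gamma$, an integer $N\geq1$, and a degree preserving $\kk$-linear bijection $\tau$ of $X$ commuting with $\theta$, such that
\[
\zeta x=\theta^N\tau(x)\qquad\text{for all }x\in X.
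\]
If $X/\theta X$ is numerically noetherian with denominator $g(t)$, then $X$ is numerically noetherian with denominator $(1-t^{eN})g(t)$.
\end{proposition}

\begin{proof}
Set $Y=X/\theta X$. For a graded submodule $M\subseteq X$ and $n\geq0$, let $L_n(M)$ be the image in $Y$ of $\{x\in X\mid\theta^nx\in M+\theta^{n+1}X\}$. This is a graded submodule of $Y$. The surjection $Y\to\theta^nX/\theta^{n+1}X$ induced by $\theta^n$ has kernel $L_n(0)$, and it maps $L_n(M)$ onto the image of $M\cap\theta^nX$. Hence
\begin{equation}\label{eq:layers}
H_M=\sum_{n\geq0}t^{en}\bigl(H_{L_n(M)}-H_{L_n(0)}\bigr).
\end{equation}
If $\theta^nx\in M+\theta^{n+1}X$, then multiplying by $\zeta$ gives $\theta^{n+N}\tau(x)\in M+\theta^{n+N+1}X$. So the bijection of $Y$ induced by $\tau$ carries $L_n(M)$ into $L_{n+N}(M)$, and
\[
H_{L_n(M)}\leq H_{L_{n+N}(M)}.
\]
Sorting $n$ by its residue modulo $N$, we have attached to $M$ an $N$-tuple of nondecreasing sequences in a good set. These tuples form a good set by Lemma \ref{lem:higman}, and by \eqref{eq:layers} the series $H_M$ is an order preserving function of the tuple. Thus $X$ is numerically noetherian. Finally, $H_{L_n(M)}$ and $H_{L_n(0)}$ are eventually periodic in $n$ with period $N$, so \eqref{eq:layers} gives the denominator.
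\end{proof}

\section{Irredundant sequences}\label{sec:irred}

We first reduce noetherianity to the problem of lifting powers of the classes $\chi_j$.

\begin{theorem}\label{thm:lift}
Suppose that for each $j$ there is an $N_j\geq1$ such that $\chi_j^{N_j}$ lies in the image of $E(R)\to E(R_j)$. Then $E(R)$ is noetherian.

If moreover $Q$ is left noetherian and $M$ is a finitely generated $R$-module, then $\Ext_R(M,\kk)$ is a finitely generated $E(R)$-module, and the product of its Hilbert series with $\prod_j(1-t^{2N_j})$ is a polynomial.
\end{theorem}

\begin{proof}
We show by induction on $j$ that the left $E(R)$-module $E(R_j)$ is numerically noetherian with denominator $\prod_{l\leq j}(1-t^{2N_l})$. For $j=0$ it is finite dimensional. For $j>0$, set $X=E(R_j)$ and let $\theta$ be right multiplication by $\chi_j$. By Theorem \ref{thm:step}(3), $X/\theta X$ is a submodule of $E(R_{j-1})$. If $\zeta\in E(R)$ lifts $\chi_j^{N_j}$, then Theorem \ref{thm:step}(1) gives $\zeta x=\theta^{N_j}s_j^{N_j}(x)$, and $s_j$ commutes with $\theta$. So Proposition \ref{prop:basis} completes the induction. The same argument works for right modules, with left multiplication by $\chi_j$ in place of $\theta$ and $s_j^{-1}$ in place of $s_j$. Taking $j=c$ proves that $E(R)$ is noetherian.

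Next we show by induction that $X_j=\Ext_{R_j}(M,\kk)$ is finitely generated over $E(R_j)$. The module $X_0$ is finite dimensional, because $Q$ is left noetherian of finite global dimension. For $j>0$, the complex of $R_j$-modules $\RHom_{R_{j-1}}(R_j,\kk)$ has one dimensional cohomology in degrees $0$ and $1$, and no other cohomology. Its truncation triangle provides a class $\chi'\in E^2(R_j)$ and an exact sequence
\[
X_j\xra{\chi'\cdot}X_j\xra{\res}X_{j-1}.
\]
By the first paragraph $E(R_{j-1})$ is a noetherian $E(R_j)$-module, and hence so is $X_{j-1}$. Therefore $X_j/\chi'X_j$ is finitely generated over $E(R_j)$, and so is $X_j$ by Nakayama's lemma.

Finally, $X_c$ is the quotient of a finitely generated free $E(R)$-module by a submodule. That submodule has a finite filtration whose factors are shifts of left ideals, so the claim on Hilbert series follows from the first paragraph.
\end{proof}

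\begin{theorem}\label{thm:irred}
If $f_1,\dots,f_c$ is irredundant, then each $\chi_j$ lifts to a class $\zeta_j\in E^{2,d_j}(R)$, and $E(R)$ is noetherian.

If moreover $Q$ is left noetherian and $M$ is a finitely generated $R$-module, then $\Ext_R(M,\kk)$ is finitely generated over $E(R)$, and
\[
(1-t^2)^c\sum_{n\geq0}\dim_\kk\Ext^n_R(M,\kk)\,t^n
\]
is a polynomial.
\end{theorem}

\begin{proof}
By irredundancy there is a functional $\lambda_j\in C^1(Q)$ of internal degree $d_j$ that vanishes on $Q_+I+IQ_+$ and satisfies $\lambda_j(f_j)=1$ and $\lambda_j(f_l)=0$ for $l\neq j$. Set $\zeta_j=[\lambda_j]\in E^2(R)$. Since $\lambda_j$ vanishes on $I_{j-1}$, it is a functional on $R_{j-1}$, and Theorem \ref{thm:step}(2) shows that $\zeta_j$ restricts to $\chi_j$. Now apply Theorem \ref{thm:lift} with all $N_j=1$.
\end{proof}

Together with Proposition \ref{prop:irred}, this gives the following.

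\begin{corollary}
Let $R=Q/(f_1,\dots,f_c)$ be a classical complete intersection. If every $f_j$ is normal in $Q$, or if $\deg f_1\leq\dots\leq\deg f_c$, then $\Ext_R(\kk,\kk)$ is noetherian.
\end{corollary}

Recall that $Q$ is \emph{Koszul} if $E^{n,w}(Q)=0$ for $w\neq n$. Then $Q$ is generated by $Q_1$, and $E(Q)$ is generated by $E^1(Q)=Q_1^*$. Skew polynomial rings with variables of degree one are Koszul. The next result extends the computation of the Poincar\'e series in \cite{FM}; compare \cite[Section 9]{CS} and, for quadrics, \cite{ST}.

\begin{theorem}\label{thm:koszul}
Assume that $Q$ is Koszul and that $d_j\geq2$ for all $j$. Then the sequence is irredundant if and only if
\[
P_R(t)=\frac{P_Q(t)}{(1-t^2)^c}.
\]
When this holds, each $\chi_j$ is a nonzerodivisor in $E(R_j)$, equality holds in \eqref{eq:bound}, and $E(R)\to E(R_j)$ is surjective with kernel
\[
\sum_{l>j}E(R)\zeta_l=\sum_{l>j}\zeta_lE(R).
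\]
In particular, $E(R)$ is generated by $E^1(R)$ and $\zeta_1,\dots,\zeta_c$.
\end{theorem}

\begin{proof}
Suppose that the sequence is irredundant. Since $E^1(R)=E^1(Q)$, the map $E(R)\to E(Q)$ is surjective. If $E(R)$ maps onto $E(R_{j-1})$, then its image in $E(R_j)$ is a subalgebra that contains $\chi_j$ and maps onto $E(R_j)/E(R_j)\chi_j$. By induction on degree, this image is all of $E(R_j)$. Thus each sequence in Theorem \ref{thm:step}(3) breaks into short exact sequences, and all the assertions follow.

Conversely, the formula for $P_R$ shows that the kernel of $E^2(R)\to E^2(Q)$ has dimension at least $c$. A cocycle of $R$ that is a coboundary over $Q$ has the form $(a,b)\mapsto\lambda(ab)$, where $\lambda\in C^1(Q)$ vanishes on $Q_+I+IQ_+$. It is a coboundary over $R$ if $\lambda$ vanishes on $I$. Hence $\dim_\kk I/(Q_+I+IQ_+)\geq c$.
\end{proof}

\section{Redundant sequences}\label{sec:red}

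In this section we assume that $Q$ is Koszul, that all $d_j\geq2$, and that the sequence is redundant. Every $R_l$ then has degree one component $Q_1$, so all the $\sigma_l$ act on $Q_1$, and $E^1(R_l)=Q_1^*$.

\begin{notation}\label{not:red}
Let $i$ be the least index such that $f_1,\dots,f_i$ is redundant, and set $E=E(R_{i-1})$. Theorems \ref{thm:irred} and \ref{thm:koszul} apply to $R_{i-1}$ and provide classes $\zeta_1,\dots,\zeta_{i-1}\in E^2$. Let $s$, $\gamma$ and $\delta$ be the maps on $E$ attached to $R_{i-1}\to R_i$ by Theorem \ref{thm:step}. We have $\delta(E^1)=0$ because $d_i\geq2$.

Let $\Lambda=\bigoplus_nE^{n,n}$. This is the subalgebra generated by $E^1$, since a cochain of bidegree $(n,n)$ is a sum of products of elements of $Q_1^*$.
\end{notation}

\begin{lemma}\label{lem:structure}
With the notation above, the following hold.
\begin{enumerate}
\item If $\sum_la_l\zeta_l=0$ with $a_l\in E^1$, then all $a_l$ are zero.
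\item For $a\in E^1$, the element $\zeta_la-s_l(a)\zeta_l$ lies in the sum of the spaces $E^1\zeta_m$ with $m>l$ and $d_m=d_l$.
\item The right ideal $E^1E$ is two-sided, and the ordered monomials in those $\zeta_l$ with $d_l\geq3$ form a basis of $E$ as a left $\Lambda$-module.
\item There is an $l$ with $\delta(\zeta_l)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $l$ is least with $a_l\neq0$, then $a_l\chi_l=0$ in $E(R_l)$. This contradicts Theorem \ref{thm:koszul}.

(2) The element restricts to zero in $E(R_l)$ by Theorem \ref{thm:step}(1). So it lies in $\sum_{m>l}E^1\zeta_m$, and we compare internal degrees.

(3) The first claim follows from (2), since $E^1$ and the $\zeta_l$ generate $E$. By Theorem \ref{thm:koszul}, $E$ is spanned by products $v\zeta_1^{n_1}\cdots\zeta_{i-1}^{n_{i-1}}$ with $v\in\Lambda$. If $d_l=2$, then $\zeta_l\in\Lambda_+\subseteq E^1E$. Hence the stated monomials span $E/\Lambda_+E$, and they generate $E$ over $\Lambda$ by Nakayama's lemma. Equality in \eqref{eq:bound} gives
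\[
H_E(t,u)=H_\Lambda(t,u)\prod_{d_l\geq3}(1-t^2u^{d_l})^{-1},
\]
so they form a basis.

(4) Suppose not. Restriction is injective on $E^1(R_i)$, so $\gamma(\zeta_l)=0$ for all $l$. Then all the generators of $E$ lift to $E(R_i)$, and Theorem \ref{thm:step}(3) gives $P_{R_i}=P_{R_{i-1}}/(1-t^2)$. By Theorem \ref{thm:koszul}, this contradicts the choice of $i$.
\end{proof}

\begin{notation}\label{not:xi}
Let $j$ be the largest index with $\delta(\zeta_j)\neq0$. Comparing internal degrees gives $d_j=d_i+1\geq3$. Set $\xi=\delta(\zeta_j)\in Q_1^*$. Let $T=s_js^{-1}$ act on $Q_1^*$, so that $T(a)=a\circ\sigma_i^{-1}\sigma_j$, and put
\[
\xi_n=(1+T+\dots+T^{n-1})(\xi),\qquad y_n=\zeta_j\,s^{-1}(\zeta_j)\cdots s^{-(n-1)}(\zeta_j),\qquad y_0=1.
\]
The space $W=E^{2,d_j}$ is stable under $s$, and the $\zeta_l$ with $d_l=d_j$ form a basis of it. Let $W'\subseteq W$ be spanned by those with $l>j$. Let $V_n$ be the span of the products of $n$ elements of $W$ having at least one factor in $W'$; in particular $V_0=0$.
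\end{notation}

\begin{lemma}\label{lem:powers}
For $n\geq1$ one has $\delta(V_n)\subseteq E^1V_{n-1}$ and
\[
\delta(y_n)\equiv\xi_ny_{n-1}\mod E^1V_{n-1}.
\]
\end{lemma}

\begin{proof}
We first show that $s(W')=W'$. The ideal $J=\sum_{l>j}\zeta_lE$ is two-sided. It is stable under $\delta$, because $\delta(\zeta_le)=\zeta_l\delta(e)$ for $l>j$. For $w\in W'$ we therefore have
\[
\xi s(w)=\delta(\zeta_jw)\in J\cap E^3=\sum_{l>j}E^1\zeta_l.
\]
Since $\xi\neq0$, Lemma \ref{lem:structure}(1) shows that $s(w)\in W'$.

By Lemma \ref{lem:structure}(2), we have $WE^1\subseteq E^1W$ and $W'E^1\subseteq E^1W'$. Together with $\delta(W')=0$ and the Leibniz rule, these facts give the first assertion.

Next we claim that
\begin{equation}\label{eq:pass}
y_m\,s^{-m}(a)\equiv T^m(a)\,y_m\mod E^1V_m\qquad\text{for all }a\in E^1.
\end{equation}
This is clear for $m=0$. By Lemma \ref{lem:structure}(2), $\zeta_js^{-1}(a)\equiv T(a)\zeta_j$ modulo $E^1W'$. So by induction, modulo $E^1V_{m+1}$,
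\[
y_{m+1}s^{-m-1}(a)=y_m\,s^{-m}\bigl(\zeta_js^{-1}(a)\bigr)\equiv y_m\,s^{-m}(T(a))\,s^{-m}(\zeta_j)\equiv T^{m+1}(a)\,y_{m+1}.
\]
Finally, the Leibniz rule and $\delta s=s\delta$ give
\[
\delta(y_n)=\sum_{m=0}^{n-1}y_m\,s^{-m}(\xi)\,s^{-m}(\zeta_j)\cdots s^{-(n-2)}(\zeta_j),
\]
and by \eqref{eq:pass} the $m$th term is congruent to $T^m(\xi)y_{n-1}$.
\end{proof}

\begin{theorem}\label{thm:red}
If $E(R)$ is right noetherian, then $\xi_n=0$ for some $n\geq1$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:step}(5) and descending induction, each $E(R_l)$ is a noetherian right $E(R)$-module. The image of $E(R)$ in $E$ lies in the $s$-stable subalgebra $K=\ker\delta$. Hence $S=E/E^1E$ is a finitely generated right $K$-module.

The Leibniz rule shows that $\delta(E)\subseteq E^1E$ and $\delta(E^1E)\subseteq E^1E^1E$. So $\delta$ induces a map
\[
S\longrightarrow E^1E/E^1E^1E\cong E^1\otimes_\kk S,
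\]
where the isomorphism comes from Lemma \ref{lem:structure}(3). Evaluating the first factor at $v\in Q_1$ gives an operator $\del_v\colon S\to S$ of cohomological degree $-2$. It satisfies $\del_v(ek)=\del_v(e)s(k)$ for $e\in S$ and $k\in K$. Consequently the spaces
\[
S_n=\{e\in S\mid\del_{v_1}\cdots\del_{v_n}(e)=0\text{ for all }v_1,\dots,v_n\in Q_1\}
\]
form an ascending chain of right $K$-submodules with union $S$. By finite generation, $S=S_n$ for some $n\geq1$.

On the other hand, applying Lemma \ref{lem:powers} $n$ times shows that the image of $y_n$ in $S$ satisfies
\[
\del_{v_1}\cdots\del_{v_n}(y_n)=\xi_1(v_1)\cdots\xi_n(v_n).
\]
This vanishes for all $v_1,\dots,v_n$, so one of $\xi_1,\dots,\xi_n$ is zero.
\end{proof}

We now drop the assumption that the sequence is redundant.

\begin{corollary}\label{cor:iff}
Let $\kk$ have characteristic zero, let $Q$ be Koszul, and assume that all $d_j\geq2$. Suppose that for $j<i$, no eigenvalue of $\sigma_i^{-1}\sigma_j$ on $Q_1\otimes_\kk\overline{\kk}$ is a root of unity other than $1$. (This holds, for instance, if each $f_j$ is central in $R_{j-1}$.) Then the following are equivalent:
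\begin{enumerate}
\item $\Ext_R(\kk,\kk)$ is noetherian;
\item $f_1,\dots,f_c$ is irredundant;
\item $P_R(t)=P_Q(t)/(1-t^2)^c$.
\end{enumerate}
\end{corollary}

\begin{proof}
Conditions (2) and (3) are equivalent by Theorem \ref{thm:koszul}, and they imply (1) by Theorem \ref{thm:irred}. If the sequence is redundant, the hypotheses make $1+T+\dots+T^{n-1}$ invertible for every $n\geq1$. Then no $\xi_n$ vanishes, and (1) fails by Theorem \ref{thm:red}.
\end{proof}

\section{Codimension two}\label{sec:codim2}

Throughout this section $c=2$ and $B=R_1$. Over a Koszul algebra, the necessary condition of Theorem \ref{thm:red} is also sufficient.

\begin{theorem}\label{thm:codim2}
Assume that $Q$ is Koszul, that $d_1,d_2\geq2$, and that $f_1,f_2$ is redundant. Then $d_1=d_2+1$, and there is a nonzero $\xi\in Q_1^*$ with
\[
f_2\sigma_2(v)-vf_2=\xi(v)f_1\qquad\text{for all }v\in Q_1.
\]
The following conditions are equivalent:
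\begin{enumerate}
\item $E(R)$ is noetherian;
\item $E(R)$ is a finitely generated $\kk$-algebra;
\item $\sum_{m=0}^{n-1}\xi\circ(\sigma_2^{-1}\sigma_1)^m=0$ for some $n\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In Notation \ref{not:red} and \ref{not:xi} we have $i=2$, $j=1$, $\zeta_1=\chi_1$, $W=\kk\chi_1$ and $W'=0$. In particular $d_1=d_2+1$, so $f_2\sigma_2(v)-vf_2$ is a scalar multiple of $f_1$ for each $v\in Q_1$. Write $\chi_1=[\lambda]$ with $\lambda(f_1)=1$. The formula for $h$ gives $\delta(\chi_1)(v)=\lambda(f_2\sigma_2(v)-vf_2)$, so the form $\xi$ in the statement is $\delta(\chi_1)$, and the sum in (3) is $\xi_n$.

Each $y_n$ is a nonzero scalar multiple of $\chi_1^n$, and Lemma \ref{lem:powers} reads $\delta(y_n)=\xi_ny_{n-1}$. As $\chi_1$ is a nonzerodivisor, $\delta(\chi_1^n)=0$ if and only if $\xi_n=0$.

(1)$\Rightarrow$(2) holds for every connected graded algebra.

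(2)$\Rightarrow$(3). Suppose that no $\xi_n$ vanishes, and let $Z$ be the image of $E(R)$ in $E(B)$. It is a bigraded subalgebra with $\im\delta\subseteq Z\subseteq\ker\delta$. So $Z$ is infinite dimensional and contains no $\chi_1^n$ with $n\geq1$. By Lemma \ref{lem:structure}(3) we have $E(B)=\bigoplus_n\Lambda\chi_1^n$, where $\Lambda\cong E(Q)$ is finite dimensional. Since $d_1>2$, the element $\chi_1^n$ spans its bidegree. Hence $Z_+$ lies in the nilpotent ideal $\Lambda_+E(B)$. A finitely generated graded algebra with nilpotent augmentation ideal is finite dimensional. Therefore $Z$ is not finitely generated, and neither is $E(R)$.

(3)$\Rightarrow$(1). If $\xi_n=0$, then $n\geq2$ and $\gamma(\chi_1^n)$ restricts to zero in $E(B)$. So $\gamma(\chi_1^n)=e\chi_2$ for some $e\in E^{2n-3}(R)$ of internal degree $nd_1-2d_2=(n-2)d_1+2$. By \eqref{eq:bound}, the internal degrees in $E^{2n-3}(R)$ are at most $(n-2)d_1+1$. Thus $e=0$, and $\chi_1^n$ lifts to $E(R)$. Now apply Theorem \ref{thm:lift} with $N_1=n$ and $N_2=1$.
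\end{proof}

The next example answers \cite[Question 6.5]{KKZ}.

\begin{example}\label{ex:main}
Let $q\in\kk^*$, and let $Q$ be the skew polynomial ring on $x_1,x_2,x_3$, each of degree one, with $x_1x_2=qx_2x_1$ and $x_3$ central. Set
\[
f_1=x_1x_2^2,\qquad f_2=x_2^2+x_3^2.
\]
The monomial $f_1$ is normal in the domain $Q$, and $\sigma_1$ multiplies $x_1,x_2,x_3$ by $q^2,q^{-1},1$ respectively. The element $f_2$ commutes with $x_2$ and $x_3$, and
\[
f_2x_1-x_1f_2=(q^{-2}-1)f_1.
\]
So $f_2$ is central in $B$. It is a nonzerodivisor there, because $B$ is a polynomial ring in $x_3$ over a subring and $f_2$ is monic in $x_3$. Thus $R$ is a classical complete intersection.

If $q^2=1$, then both $f_j$ are normal in $Q$ and $E(R)$ is noetherian. Otherwise the sequence is redundant, $\xi=(q^{-2}-1)x_1^*$, and the sum in Theorem \ref{thm:codim2}(3) equals $(1+q^2+\dots+q^{2n-2})\xi$. We conclude that \emph{$\Ext_R(\kk,\kk)$ is noetherian if $q$ is a root of unity, and is not finitely generated otherwise.}

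For counterexamples with any $c\geq2$, adjoin $c-2$ central variables to $Q$ and append their squares to the sequence. The ring $R$ is a retract of the resulting quotient, so $E(R)$ is a quotient of its Ext algebra.
\end{example}

\begin{remark}
In Example \ref{ex:main}, suppose that $q$ is not a root of unity. Then $\Lambda$ is a skew exterior algebra on $x_1^*,x_2^*,x_3^*$, and $\delta(a\chi_1^n)=\pm a\xi_n\chi_1^{n-1}$ for homogeneous $a\in\Lambda$. Hence $\im\delta=\xi E(B)$ and $Z=\ker\delta=\Lambda+\xi E(B)$, so that
\[
H_Z=(1+t)^2\Bigl(1+\frac{t}{1-t^2}\Bigr).
\]
Theorem \ref{thm:step}(3) gives $(1-t^2)P_R=H_Z-t(P_B-H_Z)$, where $P_B=(1+t)^3/(1-t^2)$. It follows that
\[
P_R(t)=\frac{(1+t)^3}{1-t^2}=1+3t+4t^2+4t^3+\cdots.
\]
So $R$ has the Betti numbers of a hypersurface. Yet its Ext algebra is not noetherian, and therefore $R$ is not a hypersurface in any regular algebra. This also settles two questions raised after \cite[Theorem 1.11]{KKZ}. The mechanism at work, a derivation whose image has square zero and whose kernel is too small, is the one behind Zhu's example of an algebra that is not integral over its Hopf invariants \cite{Zhu}.
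\end{remark}

\begin{remark}
In characteristic zero the answer is negative even when each $f_j$ is central modulo its predecessors. Let $Q$ be the Ore extension $\kk[x_1,x_2,x_3][x_4;x_2^2\,\del/\del x_1]$, which is Koszul and regular, and take $f_1=x_2^3$ and $f_2=x_1x_2+x_3^2$. Then $x_4f_2-f_2x_4=f_1$, and the sum in Theorem \ref{thm:codim2}(3) equals $n\xi$.
\end{remark}

Our counterexamples need either characteristic zero or an element of infinite order in $\kk^*$. The last theorem shows that for $c=2$ this cannot be avoided. It does not assume that $Q$ is Koszul.

\begin{theorem}\label{thm:finite}
If $c=2$ and $\kk$ is algebraic over $\mathbb{F}_p$, then $E(R)$ is noetherian.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:irred} and Theorem \ref{thm:irred}, we may assume that $d_1>d_2$. By Theorem \ref{thm:lift}, it is enough to lift a power of $\chi_1$ to $E(R)$.

We use two consequences of the finite dimensionality of $E(Q)$. First, by parts (1) and (3) of Theorem \ref{thm:step}, there is an $n_0$ such that left and right multiplication by $\chi_1$ are bijections $E^n(B)\to E^{n+2}(B)$ for $n\geq n_0$. Second, by \eqref{eq:bound}, there is a constant $b$ such that
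\begin{equation}\label{eq:strip}
E^{n,w}(B)=0\qquad\text{whenever }2w-nd_1>b.
\end{equation}

Let $\cE$, $\chi$ and $s$ be as in Construction \ref{con:model} for $B\to R$. Set $\cE_r=\cE/\cE\chi^r$, so that $\cE_1=C(B)$. Call a class $u\in\HH(\cE_r)$ an \emph{$r$-lift} if, for some $m\geq1$, it has bidegree $(2m,md_1)$ and maps to $\chi_1^m\in E(B)$. Powers of an $r$-lift are again $r$-lifts. The exact sequence
\[
0\to C(B)\chi^r\to\cE_{r+1}\to\cE_r\to0
\]
shows that such a class $u$ extends to an $(r+1)$-lift if and only if a certain class
\[
o_r(u)\in E^{2m+1-2r,\;md_1-rd_2}(B)
\]
vanishes. Explicitly, if $\tilde u\in\cE$ represents $u$ and $D(\tilde u)\equiv\varphi\chi^r$ modulo $\cE\chi^{r+1}$ with $\varphi\in C(B)$, then $o_r(u)$ is the class of $\varphi$.

We claim that $r$-lifts exist for every $r$. The class $\chi_1$ is a $1$-lift. Given an $r$-lift $u$, replace it by a power so that $n=2m+1-2r\geq n_0$. Let $\alpha$ be left multiplication by $\chi_1^m$ on $E(B)$, and let $\beta$ be right multiplication by $s^r(\chi_1^m)$. The Leibniz rule gives
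\[
o_r(u^N)=\sum_{l=0}^{N-1}\alpha^{N-1-l}\beta^l\bigl(o_r(u)\bigr).
\]
The maps $\alpha$ and $\beta$ commute, and both are bijective from $E^{n'}(B)$ to $E^{n'+2m}(B)$ for $n'\geq n_0$. So $U=\alpha^{-1}\beta$ is a degree preserving automorphism of $E^{\geq n_0}(B)$ that commutes with $\alpha$, and
\[
o_r(u^N)=\alpha^{N-1}(1+U+\dots+U^{N-1})\bigl(o_r(u)\bigr).
\]
On the finite dimensional space $E^n(B)$, the matrix of $U$ has entries in a finite field, so it has some finite order $e$. For $N=pe$ the sum $1+U+\dots+U^{N-1}$ vanishes on $E^n(B)$. Hence $u^N$ extends to an $(r+1)$-lift, which proves the claim.

The bidegree $(n,w)$ of $o_r(u)$ satisfies $2w-nd_1=2r(d_1-d_2)-d_1$, independently of $m$. By \eqref{eq:strip}, there is an $r_0$ such that $o_r$ vanishes on all $r$-lifts when $r\geq r_0$. Choose an $r_0$-lift, mapping to $\chi_1^m$ say. It extends to an $r$-lift for every $r\geq r_0$, with the same $m$. For $r>m$ the complexes $\cE_r$ and $\cE$ agree in degrees at most $2m+1$. We thus obtain a class in $\HH^{2m}(\cE)=E^{2m}(R)$ that restricts to $\chi_1^m$.
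\end{proof}

A field that is not algebraic over a finite field contains a nonzero element that is not a root of unity. Combining Theorem \ref{thm:finite} with Example \ref{ex:main}, we obtain the following.

\begin{corollary}\label{cor:fields}
The Ext algebra of every classical complete intersection $Q/(f_1,f_2)$ over $\kk$ is noetherian if and only if $\kk$ is algebraic over a finite field.
\end{corollary}

\begin{remark}
The proof of Theorem \ref{thm:finite} uses the inequality $d_1>d_2$ to bound the number of obstructions. For $c\geq3$, a redundant element may have degree lying between the degrees of two other members of the sequence, and this bound is no longer available. We do not know whether Theorem \ref{thm:finite} holds for $c\geq3$.
\end{remark}

\end{document}
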